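\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,cite,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Optimal embeddings of the lagrangian bidisk\\ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramos's theorem determining the balls, ellipsoids and polydisks into which the lagrangian bidisk embeds symplectically. A single generating function identifies the open bidisk with a toric domain. Five applications of one move on moment polygons then embed this domain into the optimal ellipsoid $E(4,3\sqrt3)$. Neither construction uses holomorphic curves, inflation or ball packings.
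\end{abstract}

\section{Introduction}

The solution of a symplectic embedding problem consists of an obstruction and a matching construction. In dimension four, many obstructions come from the ECH capacities of Hutchings \cite{qech}. These are numbers $c_k(X)\in[0,\infty]$, $k\ge0$, associated with a symplectic four-manifold $X$. Writing $\hookrightarrow$ for a symplectic embedding, they satisfy
\begin{equation}\label{eq:mono}
X\hookrightarrow X'\quad\Longrightarrow\quad c_k(X)\le c_k(X')\ \text{ for all }k.
\end{equation}
They are called \emph{sharp} for a given problem when the converse holds as well. Proofs of sharpness often produce the embedding indirectly. The purpose of this paper is to show that for the lagrangian bidisk it can be built by hand.

We identify $\R^4$ with $\C^2$ by $z_j=p_j+iq_j$ and use the form $\omega=\sum_j dp_j\wedge dq_j$. The \emph{lagrangian bidisk} is
\[P_L=\{p_1^2+p_2^2\le1,\ q_1^2+q_2^2\le1\}.\]
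Throughout, $x=\pi|z_1|^2$ and $y=\pi|z_2|^2$. Ellipsoids, balls and polydisks are the sets
\[E(a,b)=\Big\{\frac xa+\frac yb\le1\Big\},\qquad B(a)=E(a,a),\qquad P(a,b)=\{x\le a,\ y\le b\}.\]
Apart from \eqref{eq:mono}, all that we need about ECH capacities is that for $a\le b$,
\begin{equation}\label{eq:values}
c_1(E(a,b))=c_1(P(a,b))=a,\qquad c_2(E(a,b))=\min(2a,b),
\end{equation}
see \cite{qech}. We will reprove the following result \cite[Theorem 1]{ramos}, which answered a question of Ostrover.

\begin{thm}[Ramos]\label{thm:main}
ECH capacities are sharp for the problem of embedding $\interior(P_L)$ into a ball, an ellipsoid or a polydisk. Furthermore:
\begin{enumerate}[(a)]
\item $\interior(P_L)\hookrightarrow B(a)\iff a\ge3\sqrt3$;
\item $\interior(P_L)\hookrightarrow E(a,b)\iff\min(a,b)\ge4$ and $\max(a,b)\ge3\sqrt3$;
\item $\interior(P_L)\hookrightarrow P(a,b)\iff\min(a,b)\ge4$.
\end{enumerate}
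\end{thm}

\subsection{Toric domains and convex paths}

By a \emph{convex path} we mean the graph $\Gamma$ of a continuous, convex, strictly decreasing function $f$ on an interval $[0,a]$, with $f(a)=0$. It determines the open, star-shaped set
\[X(\Gamma)=\{z\in\C^2\mid x<a,\ y<f(x)\},\]
which in the usual terminology is the interior of a concave toric domain. A polygonal path is written $[A_0,\dots,A_n]$, with its vertices listed from left to right, and its domain is written $X[A_0,\dots,A_n]$.

The path relevant to the bidisk is
\[\gamma(t)=\big(2\sin t+2(\pi-t)\cos t,\ 2\sin t-2t\cos t\big),\qquad t\in[0,\pi].\]
It joins $(2\pi,0)$ to $(0,2\pi)$, and $t\mapsto\pi-t$ exchanges its two coordinates. Since $\gamma'(t)=2\sin t\cdot(t-\pi,t)$, it is a convex path, and it has slope $-1/k$ at the point $Q_k=\gamma(\pi/(k+1))$. Consequently
\begin{equation}\label{eq:support}
\min_\gamma\,(x+ky)=(x+ky)(Q_k)=2(k+1)\sin\frac{\pi}{k+1}.
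\end{equation}
For $k=1,2,4$ this number is $4$, $3\sqrt3$ and $10\sin(\pi/5)$, respectively.

As in \cite{ramos}, Theorem \ref{thm:main} will be deduced from the next two statements. Both are due to Ramos, and both are proved from scratch below.

\begin{thm}\label{thm:toric}
The domains $\interior(P_L)$ and $X(\gamma)$ are symplectomorphic.
\end{thm}

\begin{prop}\label{prop:emb}
$X(\gamma)\hookrightarrow E(4,3\sqrt3)$.
\end{prop}

\subsection{The bidisk and its circle symmetry}

Ramos proves Theorem \ref{thm:toric} by smoothing the billiard flow in a disk. He builds toric coordinates on the smoothed hypersurfaces, extends them across two singular circles by a long computation, fills in using the Gromov--McDuff theorem, and passes to a limit. For $\ell_p$-sums of two disks, Ostrover and Ramos \cite{or} replace the hands-on steps by the theorems of Arnold--Liouville and Eliasson. Achig-Andrango, Vianna and Vicente \cite[\S3.3]{avv} approach the bidisk through its rotational symmetry and the invariant functions $p\cdot q$ and $|p|^2-|q|^2$.

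We start from the same symmetry and use the classical generating function for action-angle variables. The simplification lies in the choice of Hamiltonian. Ours blows up at $\partial P_L$, so the whole interior is treated at once. It is also invariant under a linear torus action near the two planes where the angles degenerate, so the change of variables is the identity there and no extension problem arises.

\subsection{A move on polygons}

In \cite{ramos}, Proposition \ref{prop:emb} comes from the formula of \cite{ccfhr} for the ECH capacities of concave toric domains, a packing by nine triangles, and Cristofaro-Gardiner's sharpness theorem \cite{cg}. The last of these rests on Seiberg--Witten theory and inflation. The related embeddings in \cite{or} combine \cite{cg} with Cremona moves. We replace all of this by the following move, shown in Figure \ref{fig:move}.

\begin{prop}\label{prop:move}
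Let $[\dots,A,B,C]$ be a convex polygonal path. Suppose that for some integer $k\ge1$ the function $u=x+ky$ satisfies $u(B)<u(A)=u(C)$, and put $D=(u(B),0)$. Then $[\dots,A,D]$ is a convex path and
\[X[\dots,A,B,C]\hookrightarrow X[\dots,A,D].\]
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0)--(0,3.6)--(1,2)--(2,0.75)--(5,0)--cycle;
\draw[->] (0,0)--(5.6,0) node[right]{$x$};
\draw[->] (0,0)--(0,4) node[above]{$y$};
\draw[thick] (0,3.6)--(1,2)--(2,0.75)--(5,0);
\draw[dashed] (1,2)--(5,0) (2,0.75)--(3.5,0);
\node[above right] at (1,2) {$A$};
\node[below left] at (2,0.75) {$B$};
\node[below] at (5,0) {$C$};
\node[below] at (3.5,0) {$D$};
\node at (6.4,2) {$\hookrightarrow$};
\begin{scope}[xshift=7.6cm]
\fill[gray!25] (0,0)--(0,3.6)--(1,2)--(3.5,0)--cycle;
\draw[->] (0,0)--(5.6,0) node[right]{$x$};
\draw[->] (0,0)--(0,4) node[above]{$y$};
\draw[thick] (0,3.6)--(1,2)--(3.5,0);
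\draw[dashed] (1,2)--(5,0) (2,0.75)--(3.5,0);
\draw[dotted] (1,2)--(2,0.75);
\node[above right] at (1,2) {$A$};
\node[below left] at (2,0.75) {$B$};
\node[below] at (5,0) {$C$};
\node[below] at (3.5,0) {$D$};
\end{scope}
\end{tikzpicture}
\caption{The triangle $BDC$ is traded for $BDA$. The dashed lines have slope $-1/k$.}
\label{fig:move}
\end{figure}

The idea is that a segment of slope $-1/k$ from $DC$ to $BA$ represents a disk in a reduced space of $u$, and we turn all these disks inside out simultaneously.

The ingredients have precedents. Such segments are the probes that McDuff \cite{probes} uses to displace toric fibers. Lifting a rescaled Hamiltonian along the levels of a conserved quantity is the suspension construction of Buse and Hind \cite[\S2.1]{bh}. The passage from approximate to exact embeddings is an argument of McDuff \cite{mcduff} and of Pelayo and V\~u Ng\d{o}c \cite{pvn}. The picture also resembles the wrapping constructions in \cite{traynor,schlenk} and the mutations in \cite{cv,chmp}. What we add is the move in this form, and the observation that it suffices for the bidisk.

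\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof, assuming Theorem \ref{thm:toric} and Proposition \ref{prop:emb}]
By \eqref{eq:support}, the domain $X(\gamma)$ contains $B(s)$ for all $s<4$ and $E(s,s/2)$ for all $s<3\sqrt3$. Hence Theorem \ref{thm:toric}, \eqref{eq:mono} and \eqref{eq:values} give
\begin{equation}\label{eq:lower}
c_1(\interior(P_L))\ge4,\qquad c_2(\interior(P_L))\ge3\sqrt3.
\end{equation}
Let $Y$ be a ball, an ellipsoid or a polydisk. We must show that the following are equivalent:
\begin{enumerate}[(i)]
\item $\interior(P_L)\hookrightarrow Y$;
\item $c_k(\interior(P_L))\le c_k(Y)$ for all $k$;
\item the parameters of $Y$ satisfy the inequalities in (a), (b) or (c), as appropriate.
\end{enumerate}
By \eqref{eq:mono}, (i) implies (ii). By \eqref{eq:values} and \eqref{eq:lower}, (ii) implies (iii).

Assume (iii). If $Y$ is a ball or an ellipsoid, then it contains $E(4,3\sqrt3)$, possibly after exchanging $z_1$ and $z_2$. So (i) follows from Theorem \ref{thm:toric} and Proposition \ref{prop:emb}. If $Y$ is a polydisk, we argue as in \cite{ramos}. The map $(p,q)\mapsto\sqrt{2(p+1)/\pi}\,e^{i\pi q}$ embeds the square $(-1,1)^2$ symplectically into the disk of area $4$. Therefore $\interior(P_L)\subset(-1,1)^4\hookrightarrow P(4,4)\subset Y$.
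\end{proof}

\subsection{Outline of the paper}

Theorem \ref{thm:toric} is proved in \S\ref{sec:toric}, and Propositions \ref{prop:move} and \ref{prop:emb} in \S\ref{sec:emb}. The two sections are independent, but they share a system of coordinates. Let $\theta_j=\arg(z_j)/2\pi\in\R/\Z$, so that $\omega=dx\wedge d\theta_1+dy\wedge d\theta_2$ away from $Z=\{z_1z_2=0\}$. For any $k\in\Z$ we then have coordinates $(u,\theta_1,y,\theta)$ on $\C^2\setminus Z$, with
\begin{equation}\label{eq:coord}
u=x+ky,\qquad\theta=\theta_2-k\theta_1,\qquad\omega=du\wedge d\theta_1+dy\wedge d\theta.
\end{equation}

\section{The lagrangian bidisk as a toric domain}\label{sec:toric}

\subsection{A linear change of coordinates}

We have $2\max(|p|^2,|q|^2)=|z_1|^2+|z_2|^2+|\re(z_1^2+z_2^2)|$. Hence the unitary map $(z_1,z_2)\mapsto(z_1+iz_2,\,z_1-iz_2)/\sqrt2$ takes $\interior(P_L)$ onto
\[U=\{N+|W|<2\pi\},\qquad\text{where }N=x+y,\quad W=2\pi\re(z_1z_2).\]
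In this section we use \eqref{eq:coord} with $k=-1$. Thus $u=x-y$ and $W=2\sqrt{xy}\cos(2\pi\theta)$.

For fixed $u$ and $\theta$, the coordinate $y$ ranges over $(m(u),\infty)$, where $m(u)=\max(0,-u)$. Along this ray $N=u+2y$ is increasing and $|W|$ is non-decreasing, and $N+|W|$ grows from $|u|$ to $\infty$. So there is a function $R$, with values in $(0,2\pi)$, such that
\[U\setminus Z=\{|u|<2\pi,\ m(u)<y<R(u,\theta)\}.\]
The toric domain is obtained by averaging $R$.

\begin{lemma}\label{lem:mean}
Let $\bar R(u)=\int_0^1R(u,\theta)\,d\theta$. Then
\[X(\gamma)\setminus Z=\{|u|<2\pi,\ m(u)<y<\bar R(u)\}.\]
\end{lemma}

\begin{proof}
At $\gamma(t)$ we have $u=2\pi\cos t$. So we must show that $\bar R(2\pi\cos t)=2\sin t-2t\cos t$ for $0<t<\pi$. Put $v=\cos t$ and $\phi=2\pi\theta$. By the symmetries of $|\cos\phi|$, it is enough to average over $0<\phi<\pi/2$.

Let $J=v+R/\pi$ be the value of $N/2\pi$ at $y=R$. Since $4xy=N^2-u^2$, it satisfies $J+\sqrt{J^2-v^2}\,\cos\phi=1$. Thus $J\le1$ and $J^2\sin^2\phi-2J+1+v^2\cos^2\phi=0$. The larger root of this quadratic exceeds $1$, so
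\begin{align*}
J&=\frac{1-\cos\phi\sqrt{1-v^2\sin^2\phi}}{\sin^2\phi}\\
&=\frac{d}{d\phi}\left(\frac{\sqrt{1-v^2\sin^2\phi}-\cos\phi}{\sin\phi}+v\arcsin(v\sin\phi)\right).
\end{align*}
The expression in parentheses tends to $0$ as $\phi\to0$, and equals $\sin t+(\frac\pi2-t)\cos t$ at $\phi=\pi/2$. Hence the mean of $R=\pi(J-v)$ is $2\sin t-2t\cos t$.
\end{proof}

\subsection{The symplectomorphism}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Step 1: We define an action coordinate $I$ on $U\setminus Z$.

Choose a smooth non-decreasing function $h:[0,1)\to[0,\infty)$ which vanishes on $[0,1/2]$ and tends to $\infty$ at $1$. Then
\[F=\frac1{2\pi-N}+h\left(\frac{|W|}{2\pi-N}\right)\]
is smooth on $U$, and $\partial F/\partial y>0$ for fixed $u$ and $\theta$. As $y\to m(u)$, we have $F\to1/(2\pi-|u|)$. As $y\to R(u,\theta)$, either $N\to2\pi$ or the argument of $h$ tends to $1$, so $F\to\infty$. Therefore, for every $s>1/(2\pi-|u|)$, the equation $F=s$ has a unique solution $y=f(u,s,\theta)$. The function $f$ is smooth and $\partial f/\partial s>0$. Let
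\[I(u,s)=\int_0^1f(u,s,\theta)\,d\theta.\]
Then $\partial I/\partial s>0$, and by bounded convergence $I(u,\cdot)$ has image $(m(u),\bar R(u))$. So, writing $I$ for $I(u,F)$, the functions $(u,\theta_1,I,\theta)$ are global coordinates on $U\setminus Z$, subject only to
\begin{equation}\label{eq:range}
|u|<2\pi,\qquad m(u)<I<\bar R(u).
\end{equation}
In these coordinates $y=y(u,I,\theta)$ satisfies $\partial y/\partial I>0$ and $\int_0^1y\,d\theta=I$.

Step 2: We correct the angles.

The function
\[S(u,I,\theta)=\int_0^\theta\big(y(u,I,\tau)-I\big)\,d\tau\]
is $1$-periodic in $\theta$. Denote its partial derivatives by subscripts. Let $\Phi$ send the point $(u,\theta_1,I,\theta)$ of $U\setminus Z$ to the point whose coordinates \eqref{eq:coord} are
\[(u,\ \theta_1+S_u,\ I,\ \theta+S_I).\]
For fixed $(u,I)$, the circle map $\theta\mapsto\theta+S_I$ has degree one and derivative $\partial y/\partial I>0$, so it is a diffeomorphism. The angle $\theta_1$ is translated by an amount independent of $\theta_1$. By \eqref{eq:range} and Lemma \ref{lem:mean}, $\Phi$ is thus a diffeomorphism from $U\setminus Z$ onto $X(\gamma)\setminus Z$.

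The identity $d(dS)=0$ reads $du\wedge dS_u+dI\wedge dS_I=dS_\theta\wedge d\theta$. Since $S_\theta=y-I$, we get
\[\Phi^*\omega=du\wedge d\theta_1+dI\wedge d\theta+d(y-I)\wedge d\theta=\omega.\]

Step 3: We check that $\Phi$ is the identity near $Z$.

Both $U$ and $X(\gamma)$ meet $Z$ in the set $Z\cap\{N<2\pi\}$. An open neighborhood of this set is $U_0=\{N+4\sqrt{xy}<2\pi\}\subset U$, which is invariant under rotation of $z_1$ and of $z_2$. On $U_0$ the argument of $h$ is less than $1/2$, so $F$ does not depend on $\theta$ there. It follows that $I=y$ and $S=0$ on $U_0\setminus Z$, and so $\Phi$ is the identity on this set. Extending $\Phi$ by the identity gives a symplectomorphism $U\to X(\gamma)$.
\end{proof}

\section{Embedding $X(\gamma)$ into $E(4,3\sqrt3)$}\label{sec:emb}

We begin with two lemmas. The first turns the disk $\D=\{w\in\C\mid\pi|w|^2<1\}$ inside out, up to a small error.

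\begin{lemma}\label{lem:disk}
There is a smooth family of Hamiltonians $K_\delta:\D\to\R$, $0<\delta<1$, compactly supported locally uniformly in $\delta$, whose time-one maps $\phi_\delta$ satisfy
\[\pi|w|^2+\pi|\phi_\delta(w)|^2\ge1-\delta\qquad\text{for all }w\in\D.\]
\end{lemma}

\begin{proof}
The azimuthal equal-area projection identifies $\D$ with a round sphere of area $1$ minus its north pole. If $\rho\in(0,\pi]$ denotes the angular distance to that pole, then $\pi|w|^2=(1+\cos\rho)/2$. Let $K$ generate the rotation with angular speed $\pi$ about a horizontal axis. Set $K_\delta=\chi(\rho/\delta)K$, where $\chi$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$.

Let $\rho(t)$, $0\le t\le1$, be the value of $\rho$ along a trajectory of $K_\delta$. While $\rho(t)>\delta$, the trajectory follows the rotation, so $\rho$ changes at rate at most $\pi$. If $\rho(t)>\delta$ for all $t$, then $\rho(0)+\rho(1)=\pi$, because the half-turn exchanges the poles. If instead $\rho(t_0)\le\delta$ for some $t_0$, then $\rho(0)\le\delta+\pi t_0$ and $\rho(1)\le\delta+\pi(1-t_0)$. In both cases $\rho(1)\le\pi-\rho(0)+2\delta$. The cosine is decreasing and $1$-Lipschitz on $[0,\pi]$, so $\cos\rho(0)+\cos\rho(1)\ge-2\delta$. This is the required inequality.
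\end{proof}

The second lemma removes the error. It is a version of the argument in \cite{mcduff,pvn}, and we include its proof for completeness.

\begin{lemma}\label{lem:limit}
Let $X,X'\subset\C^2$ be open, with $X$ star-shaped. Let $\Phi_\delta:X\to\C^2$, $0<\delta<1$, be a smooth family of symplectic embeddings. Suppose that every compact set $L\subset X$ satisfies $\Phi_\delta(L)\subset X'$ for all sufficiently small $\delta$. Then $X\hookrightarrow X'$.
\end{lemma}

\begin{proof}
Choose compact sets $L_1\subset L_2\subset\cdots\subset X$ whose interiors cover $X$, and numbers $\delta_1>\delta_2>\cdots$ such that $\Phi_\delta(L_n)\subset X'$ for $\delta\le\delta_n$. Since $X$ is simply connected, the isotopy $\Phi_\delta$ is generated by a $\delta$-dependent Hamiltonian on $\Phi_\delta(X)$. For $\delta\in[\delta_{n+1},\delta_n]$, cut this Hamiltonian off outside a small neighborhood of the compact set
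\[\{(\delta,\Phi_\delta(z))\mid\delta_{n+1}\le\delta\le\delta_n,\ z\in L_n\}\subset[\delta_{n+1},\delta_n]\times X'.\]
The resulting flow gives a compactly supported symplectomorphism $\psi_n$ of $X'$ with $\psi_n\circ\Phi_{\delta_{n+1}}=\Phi_{\delta_n}$ on $L_n$. Each of the embeddings $\psi_1\circ\dots\circ\psi_{n-1}\circ\Phi_{\delta_n}:L_n\to X'$ therefore extends the previous one. Together they define a symplectic embedding of $X$ into $X'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
The slope of $AB$ is less than $-1/k$, which is the slope of $BD$. The slope of $AD$ lies between the two, so $[\dots,A,D]$ is a convex path. Write $X=X[\dots,A,B,C]$ and $X'=X[\dots,A,D]$, and put $u_1=u(B)$ and $u_2=u(A)$.

Step 1: We describe both domains in terms of $u$ and $y$.

Let $y=g(u)$ and $y=G(u)$ be the equations of the lines $BC$ and $BA$, respectively. Since $g(u_1)=G(u_1)$ and $g(u_2)=0$, the line $DA$ is $y=G(u)-g(u)$. So, within the strip $u_1\le u\le u_2$, the closed triangles $ABC$ and $ADC$ and the closed trapezoid $ABDC$ containing them are
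\begin{gather*}
ABC=\{g(u)\le y\le G(u)\},\qquad ADC=\{0\le y\le G(u)-g(u)\},\\
ABDC=\{0\le y\le G(u)\}.
\end{gather*}
Let $M=X[\dots,A,C]$. By convexity, $M$ contains $\{u<u_2\}$. The domains $X$ and $X'$ are obtained from $M$ by removing the points lying over $ABC$ and over $ADC$, respectively.

Step 2: We define symplectomorphisms $\Phi_\delta$ of $M$.

The point $B$ lies in the open quadrant, so we can fix $u_0<u_1$ such that $0<kG(u)<u$ for $u_0\le u<u_2$. On the open set
\[V=\{u_0<u<u_2,\ y<G(u)\}\subset M\]
we have $x=u-ky>0$. Hence $\theta_1$ and $w=z_2e^{-2\pi ik\theta_1}$ are smooth on $V$. In the coordinates $(u,\theta_1,w)$, the set $V$ is given by $u_0<u<u_2$ and $\pi|w|^2<G(u)$. By \eqref{eq:coord}, $\omega$ is the sum of $du\wedge d\theta_1$ and the standard area form of the $w$-plane.

Choose a smooth function $\beta(u)$ which vanishes near $u_0$ and equals $1$ for $u\ge u_1$. With $K_\delta$ as in Lemma \ref{lem:disk}, define on $V$
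\[H_\delta=\beta(u)\,G(u)\,K_\delta\big(w/\sqrt{G(u)}\big).\]
The boundary points of $V$ with $u=u_2$ lie over the segment $AC$, so they do not belong to $M$. Near every other boundary point, $H_\delta$ vanishes. Extending by zero thus gives a smooth family of Hamiltonians on $M$.

Since $H_\delta$ does not depend on $\theta_1$, its flow preserves $u$. On $V$, the point $w/\sqrt{G(u)}\in\D$ follows the flow of $\beta(u)K_\delta$. In particular, each trajectory stays in a compact subset of $M$, and the time-one maps $\Phi_\delta:M\to M$ form a smooth family of symplectomorphisms. As $y=\pi|w|^2$, Lemma \ref{lem:disk} gives
\begin{equation}\label{eq:flip}
y\circ\Phi_\delta\ge(1-\delta)G(u)-y\qquad\text{on }V\cap\{u\ge u_1\}.
\end{equation}

Step 3: We verify the hypothesis of Lemma \ref{lem:limit}.

Let $L\subset X$ be compact and let $z\in L$. There are three cases.
\begin{itemize}
\item Suppose $u(z)<u_1$. Then $u(\Phi_\delta(z))<u_1$, so $\Phi_\delta(z)\in X'$.
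\item Suppose $u(z)\ge u_1$ and $z$ does not lie over $ABDC$. Then $z\notin V$, so $\Phi_\delta(z)=z\in X'$.
\item Suppose $z$ lies over $ABDC$. The points of $L$ with this property form a compact set on which $y<g(u)$. This set is contained in $V\cap\{u\ge u_1\}$, and $y+\delta G(u)<g(u)$ holds on all of it once $\delta$ is small. Then \eqref{eq:flip} gives $y(\Phi_\delta(z))>G(u)-g(u)$. So $\Phi_\delta(z)$ does not lie over $ADC$, that is, $\Phi_\delta(z)\in X'$.
\end{itemize}
Thus $\Phi_\delta(L)\subset X'$ for all small $\delta$, and Lemma \ref{lem:limit} yields $X\hookrightarrow X'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:emb}]
We have $Q_1=(2,2)$ and $Q_2=(\sqrt3+\frac{2\pi}3,\sqrt3-\frac\pi3)$. The only numerical facts needed are
\begin{equation}\label{eq:num}
(x+4y)(Q_2)=5\sqrt3-\tfrac{2\pi}3>2\pi,\qquad(x+2y)(Q_1)=6>10\sin\tfrac\pi5.
\end{equation}
The first holds because $15\sqrt3>25.5>8\pi$. The second holds because $\cos\frac\pi5=\frac{1+\sqrt5}4>\frac45$.

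Inscribe in $\gamma$ the polygonal path whose vertices are $Q_1$, $Q_2$, $Q_4$, $(2\pi,0)$ and their mirror images in the diagonal. Since $\gamma$ is convex, so is this path, and its domain contains $X(\gamma)$. Moving the last vertex of a convex polygonal path to the right keeps the path convex and enlarges its domain. So \eqref{eq:support}, \eqref{eq:num} and Proposition \ref{prop:move} give
\begin{align*}
X(\gamma)&\subset X\big[\dots,Q_1,Q_2,Q_4,(5\sqrt3-\tfrac{2\pi}3,0)\big]\\
&\hookrightarrow X\big[\dots,Q_1,Q_2,(10\sin\tfrac\pi5,0)\big]&&(k=4)\\
&\subset X\big[\dots,Q_1,Q_2,(6,0)\big]\\
&\hookrightarrow X\big[\dots,Q_1,(3\sqrt3,0)\big]&&(k=2).
\end{align*}
The part of the path to the left of $Q_1$ has not changed. We exchange $z_1$ and $z_2$ and apply the same steps to that part. A final move, with $k=1$, then gives
\[X(\gamma)\hookrightarrow X\big[(0,3\sqrt3),(2,2),(3\sqrt3,0)\big]\hookrightarrow X\big[(0,3\sqrt3),(4,0)\big].\]
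The last domain is the interior of $E(4,3\sqrt3)$.
\end{proof}

\end{document}
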